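\documentclass[11pt]{article}
\usepackage[text={6.8in,8.5in},centering]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\HXX}{\ham_{\ms{XX}}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Hs}{\ms{H}}
\newcommand{\Heff}{H_{\ms{eff}}}
\newcommand{\Hctl}{H_{\ms{ctl}}}
\newcommand{\Adj}{\ms{Adj}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Iso}{\mathcal{I}}
\newcommand{\clk}{\ms{c}}
\newcommand{\reg}{\ms{r}}
\newcommand{\sw}{\ms{sw}}
\newcommand{\lft}{\ms{left}}
\newcommand{\rgt}{\ms{right}}
\newcommand{\yin}{y_{\ms{in}}}
\newcommand{\yout}{y_{\ms{out}}}

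\begin{document}
\title{One Non-stoquastic XX-Coupler Suffices:\\ A Provable Speedup in Quantum Optimization Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-stoquastic driver allows the ground state of a quantum annealer to have amplitudes of both signs. Choi proposed to turn this into a speedup for the maximum-weight independent set (MWIS) problem by placing XX-couplers on cliques formed by local minima. The proposal has so far rested on heuristic arguments and numerics. In this paper we prove such a speedup, for the same system Hamiltonian and a driver graph with a single edge. Consider any search problem that has a unique, efficiently checkable solution and a polynomial-time quantum algorithm. We reduce it to MWIS instances on $n$ vertices with two properties. With one XX-coupler of strength $+2$, the gap is inverse polynomial throughout the anneal. With no coupler, or with any stoquastic XX-couplers of strength at most $\nu=n^{\Omega(1)}$ on any driver graph, there is an anti-crossing with gap at most $2^{-\nu}$. Both statements are unconditional and use no oracle. Applied to factoring, they show that the one-coupler adiabatic algorithm is superpolynomially faster than every classical algorithm, unless factoring is classically easy.
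\end{abstract}

\section{Introduction}
Quantum annealing (QA) seeks the MWIS of a vertex-weighted graph $G$ by following the ground state of a system Hamiltonian. We use the catalyst form studied by Choi~\cite{Choi21},
\begin{equation}\label{eq:H}
\ham(s)=(1-s)\ham_X+s(1-s)\HXX+s\ham_P,\qquad s\in[0,1],
\end{equation}
where
\[
\ham_X=-\sum_v\sigma^x_v,\qquad
\HXX=\sum_{u<v}J_{uv}\sigma^x_u\sigma^x_v,\qquad
\ham_P=-\sum_v w_vn_v+J_{\ms{penalty}}\sum_{uv\in\ms{E}(G)}n_un_v .
\]
Here $n_v=(1+\sigma^z_v)/2$, and $J_{\ms{penalty}}$ exceeds every weight $w_v>0$. Up to a factor $4$ and an additive constant, $\ham_P$ is the MIS-Ising Hamiltonian of~\cite{Choi21}. The pairs with $J_{uv}\ne0$ form the \emph{driver graph}. The system is stoquastic if all $J_{uv}\le0$, and the case $J=0$ is transverse-field QA (TFQA). An \emph{anneal of duration $T$} starts in the uniform superposition, evolves by $i\,d\psi/ds=T\ham(s)\psi$, and measures in the computational basis.

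TFQA is slow when a set $L$ of local minima forms a narrow anti-crossing with the global minimum $R$~\cite{AC}. Choi considered instances in which $G|_L$, the subgraph induced by the vertices occurring in $L$, is a union of independent cliques. She argued that positive XX-couplers on these cliques lead to a polynomial running time. This would be an exponential speedup over stoquastic QA, and possibly a speedup over classical algorithms as well. The proof was left open. Her later analyses~\cite{Choi25,Choi26} replace the original double anti-crossing by a different mechanism. They too rely on unproved assumptions, and the classical hardness of the instances solved is conjectured.

Several other lines of work bear on the question. Non-stoquastic catalysts widen the gap in some highly structured models whose optimum is easy to find classically~\cite{SN,Albash}. Targeted XX-couplers, including single couplers, have been studied for MWIS by perturbation theory and numerics~\cite{F22,F26}. In the other direction, making a Hamiltonian stoquastic by ``de-signing'' it typically increases its gap~\cite{design}. Zhao, Wang and Wu~\cite{ZWW} prove exponentially small transverse-field gaps for a class of graphs built from disjoint cliques. They also reduce Unique-SAT to that class, so a clique structure alone should not be expected to make an instance easy for a quantum computer. The strongest proved speedups for adiabatic optimization are those of Leng et al.~\cite{Leng} and Zheng~\cite{Zheng}, which build on~\cite{GHV}. They concern stoquastic drivers and cost functions given by an oracle.

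In this paper we give explicit MWIS instances for which all three comparisons proposed in~\cite{Choi21} can be proved. (1) With a single positive XX-coupler, the gap of Eq.~\eqref{eq:H} is inverse polynomial for all $s$. (2) TFQA has an $(L,R)$ anti-crossing whose gap is exponentially small in a power of the system size. So does every stoquastic XX-catalyst in a wide range of strengths, whatever its driver graph. (3) The instances are classically as hard as factoring. More generally, they encode any unique-solution search problem that quantum computers solve efficiently. To our knowledge, no superpolynomial speedup under a standard hardness assumption was previously proved for a gapped anneal of the form~\eqref{eq:H}.

Since the driver graph is one edge, it can be found by trying every edge. The resulting algorithm, in Table~\ref{tab:alg}, needs no information about the structure of the instance.

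\begin{table}[h]
\centering
\fbox{\parbox{5.8in}{\small
\begin{description}
\item[Input:] A vertex-weighted graph $G$ and a penalty $J_{\ms{penalty}}$.
\item[Step 1.] For each edge $uv$ of $G$, set $J_{uv}=2$ and all other XX-couplings to $0$, and run one anneal of polynomial duration.
\item[Step 2.] Discard the outcomes that are not independent sets.
\item[Output:] The heaviest remaining outcome.
\end{description}}}
\caption{The one-coupler algorithm.}\label{tab:alg}
\end{table}

\subsection{Non-stoquasticity and Universality}
Adiabatic computation is universal~\cite{ADKLLR}, even with XX and ZZ couplings and local fields~\cite{BL}. Jordan, Gosset and Love~\cite{JGL} showed that all signs can be carried by one ancilla, at the price of a non-stoquastic penalty on it; see also~\cite{pin}. Bravyi and Hastings~\cite{BH} reduced stoquastic Hamiltonians to transverse-field Ising models. These results suggest that one non-stoquastic term may be enough. However, they use specially designed paths that end in a non-diagonal Hamiltonian. In Eq.~\eqref{eq:H} the path is fixed, the transverse field and the penalty are uniform, and the final ground state is a classical optimum. Universality is also known for the globally driven transverse-field Ising model~\cite{Werner}, and factoring has been used to obtain optimization speedups in gate-based settings~\cite{Pirnay,swap}. These do not bound the gap of Eq.~\eqref{eq:H}.

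Our construction uses several known ideas. They are the Feynman--Kitaev history state~\cite{KSV}, computation by reconfiguration of independent sets~\cite{HD}, and second-order hopping between degenerate independent sets~\cite{AC,Cain}. We also use ancillas that shift energy levels during the anneal. Such ancillas appear in~\cite{Dickson}, and ours play a role like that of the clocks in~\cite{Leng,Zheng}. The idea of lifting a clique of local minima by a positive coupler is Choi's.

\subsection{Preliminaries and Notation}
We identify basis states with vertex sets. The eigenvalues of a Hermitian matrix are $\lambda_0\le\lambda_1\le\cdots$, and $\Delta_{ij}(s)=\lambda_i(\ham(s))-\lambda_j(\ham(s))$. As in~\cite{Choi21}, the system is \emph{proper non-stoquastic} if for some $s$ its ground state has entries of both signs. The \emph{weight} of a state on a set of basis states is the probability of observing that set. We write $\poly$ for a quantity bounded by a fixed polynomial in the size parameter $\nu$, which is assumed to exceed an absolute constant.

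We use the min-max principle freely, together with two elementary facts. First, for every $h>0$,
\begin{equation}\label{eq:elim}
2|\ip{\psi}{Z\psi'}|\le h\|\psi\|^2+\frac{\|Z\psi'\|^2}{h},
\qquad\text{so}\qquad
\begin{pmatrix}H_1&Z^\dagger\\ Z&H_2\end{pmatrix}\ge\Big(H_1-\frac{\|Z\|^2}{h}\Big)\oplus(H_2-h).
\end{equation}
Second, suppose that $H\ge H'-\epsilon$ and $\lambda_i(H)\le\lambda_i(H')+\epsilon$ for $i<r$. Let $P$ and $P'$ project onto the $r$ lowest levels of $H$ and $H'$. Then
\begin{equation}\label{eq:vec}
\big(\lambda_r(H')-\lambda_{r-1}(H')\big)\operatorname{tr}P(1-P')\le\operatorname{tr}PH'-\sum_{i<r}\lambda_i(H')\le2r\epsilon .
\end{equation}

Section~\ref{sec:results} states the main theorem, constructs the instances and describes their effective Hamiltonian. Section~\ref{sec:disc} discusses the scope of the result. Section~\ref{sec:methods} contains the proofs.

\section{Results}\label{sec:results}

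\subsection{Quantum Speedup by One XX-Coupler}
The reduction takes three inputs:
\begin{itemize}
\item a 3-CNF formula $\Phi$ with exactly one satisfying assignment $y^*$;
\item a circuit $\mathcal Q$ of NOT, CNOT, Toffoli and Hadamard gates that, started on the all-zero state, outputs $y^*$ with probability at least $2/3$;
\item an integer $\nu\ge|\Phi|+|\mathcal Q|$, larger than an absolute constant.
\end{itemize}

\begin{theorem}\label{thm:main}
From $(\Phi,\mathcal Q,\nu)$ one can compute classically, in time $\poly$, a weighted graph $G$, a penalty and an edge $ab$. The weights and the penalty are rationals with numerators and denominators at most $\poly$. The graph has a unique MWIS, from which $y^*$ can be read. Let $R$ consist of this set. There is also a set $L$ of four maximal independent sets such that $G|_L$ consists of isolated vertices and a $4$-clique containing $ab$. Moreover:
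\begin{description}
\item[(I)] Let $J_{ab}=2$ and let all other couplings vanish. Then $\Delta_{10}(s)\ge1/\poly$ for all $s\in[0,1]$, and the system is proper non-stoquastic. An anneal of duration $T$ finds the MWIS with probability at least $1-\poly/T$.
\item[(II)] Let the couplings be arbitrary subject to $-\nu\le J_{uv}\le0$ for all pairs $u,v$. Then there is an $(L,R)$ anti-crossing on an interval $[s_-,s_+]$, in the following sense.
\begin{itemize}
\item Throughout the interval, $\Delta_{21}\ge1/\poly$ and the two lowest eigenstates have weight $1-O(1/\nu)$ on $L\cup R$.
\item The ground state has weight $1-O(1/\nu)$ on $L$ at $s_-$, and on $R$ at $s_+$.
\item At some point of the interval, $\Delta_{10}\le2^{-\nu}$.
\end{itemize}
An anneal of duration $T\le2^\nu$ finds the MWIS with probability at most $\poly/T+2^{-\nu}$.
\end{description}
\end{theorem}

Part (II) includes TFQA and the de-signed system $J_{ab}=-2$. It also includes catalysts chosen with knowledge of the optimum. Thus, for all durations from a polynomial threshold up to $2^\nu$, reversing the sign of one coupler changes the success probability from above $0.99$ to below $0.01$.

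\begin{corollary}\label{cor:factor}
There is a polynomial-time constructible family of MWIS instances on which the algorithm of Table~\ref{tab:alg} succeeds in polynomial time with probability at least $0.99$, and for which Theorem~\ref{thm:main}(II) holds. No randomized classical algorithm solves this family in polynomial time, unless integers can be factored in randomized polynomial time.
\end{corollary}

\subsection{Construction of the Instances}
The graph has a \emph{core} and two banks of \emph{control pairs}. The largest independent sets of the core are the configurations of a quantum circuit, with $L$ attached at the input and $R$ at the output. The transverse field makes the system hop between these sets. The coupler reverses the sign of one type of hop, which is reused for every minus sign in the circuit. It also lifts $L$ to the energy of the history state. The control pairs make the levels of $L$ and $R$ pass each other at the right moment.

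\subsubsection{The Circuit}
Put $k=2\nu^5$. The \emph{registers} are $k$ counter qubits, work qubits, one answer qubit for each variable of $\Phi$, and one check register for each clause. A check register holds either $\bot$ or an assignment to the variables of its clause. In the initial content $\yin$, all qubits are $0$ and all check registers are $\bot$. The gates $Q_1,\dots,Q_D$ act in four stages.
\begin{enumerate}
\item Flip every counter qubit.
\item Apply NOT, Hadamard, Hadamard, NOT to one work qubit.
\item Run $2\nu+1$ copies of $\mathcal Q$ on the work qubits and reversibly compute the bitwise majority of their outputs. Copy it to the answer qubits, and undo the computation on the work qubits.
\item For each clause, apply the gate that exchanges, in its check register, $\bot$ with the assignment currently held by the answer qubits of that clause.
\end{enumerate}
Let $\yout$ be the content with counters $1$, work qubits $0$, answer $y^*$, and check registers agreeing with $y^*$. Its final amplitude equals the probability that the majority is $y^*$, as in~\cite{BBBV}. By the Chernoff bound,
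\begin{equation}\label{eq:amp}
\bra{\yout}Q_D\cdots Q_1\ket{\yin}\ge1-e^{-\Omega(\nu)} .
\end{equation}
Each $Q_j$ has one target and at most three controls. Each of its rows and columns has $d_j$ nonzero entries, all equal to $\pm d_j^{-1/2}$. Here $d_j=2$ for a Hadamard gate and $d_j=1$ otherwise.

\subsubsection{The Core Graph}
A \emph{rule} $\rho$ is an index $j$ together with a nonzero entry of $Q_j$, viewed as a matrix on its target and controls only. It specifies the values of the controls, an old and a new value of the target, and a sign. There are $O(D)$ rules. We define a constraint system with the following variables.
\begin{itemize}
\item A clock $\clk\in\{0,\dots,D\}$, and the registers $\reg$, each with one extra value \emph{blank}.
\item A lock $\bar\reg$ for each register. Its values are the non-blank values of $\reg$ and the rules with target $\reg$.
\item A clock lock $\bar\clk$. Its values are $0,\dots,D$, all rules, $\lft$ and $\rgt$.
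\item A switch $\sw\in\{o,z,a,b,a',b'\}$.
\item A pointer $\pi_\rho\in\{0,\dots,10\}$ for each rule, and two pointers $\pi_\lft,\pi_\rgt\in\{0,1\}$.
\end{itemize}
A lock is \emph{open} if its value is a rule, $\lft$ or $\rgt$. Otherwise it is \emph{closed}.

A rule $\rho$ of gate $j$ with target $\reg$ has a \emph{script}. This is a list of states, numbered $0$ to $10$, of the variables $\clk,\bar\clk,\reg,\bar\reg,\sw$ and the controls. In state $0$ we have $\clk=\bar\clk=j-1$, $\reg=\bar\reg=\text{old}$ and $\sw=z$, and the controls have their specified values. If $\rho$ is negative, state $i$ is obtained from state $i-1$ by the $i$th change below.
\[
\begin{array}{rlrl}
1.&\bar\clk:\ j-1\to\rho &\qquad 6.&\clk:\ j-1\to j\\
2.&\bar\reg:\ \text{old}\to\rho & 7.&\sw:\ b\to z\\
3.&\reg:\ \text{old}\to\text{blank} & 8.&\reg:\ \text{blank}\to\text{new}\\
4.&\sw:\ z\to a & 9.&\bar\reg:\ \rho\to\text{new}\\
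5.&\sw:\ a\to b & 10.&\bar\clk:\ \rho\to j
\end{array}
\]
A positive rule uses $a',b'$ in place of $a,b$. The constraints are as follows.
\begin{description}
\item[(C1)] At most one pointer is nonzero.
\item[(C2)] A closed lock equals its variable. An open lock forces the pointer named by its value to be nonzero. A closed clock lock forces $\sw=z$.
\item[(C3)] If $\pi_\rho=i\ge1$, each variable in the script of $\rho$ has its value from state $i-1$ or from state $i$.
\item[(C4)] If $\pi_\lft=1$, then $\clk=0$ and $\bar\clk\in\{0,\lft\}$. If $\pi_\rgt=1$, then $\clk=D$ and $\bar\clk\in\{D,\rgt\}$. If $\bar\clk=\lft$, then $\sw\in\{o,z,a,b\}$. If $\bar\clk=\rgt$, then $\sw=z$.
\item[(C5)] (i) If $\bar\clk\in\{0,\lft\}$, the registers hold $\yin$. (ii) If $\bar\clk\in\{D,\rgt\}$, the counters are $1$, the work qubits are $0$, and each check register holds an assignment satisfying its clause. (iii) A check register that holds an assignment agrees with the answer qubits of its clause.
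\end{description}
Each constraint is a conjunction of conditions on two variables, and none requires knowledge of $y^*$.

The core has one vertex for each value of each variable. Two vertices are adjacent if they belong to the same variable or form a forbidden pair. Let $m$ be the number of variables and $N\ge\nu$ the number of core vertices. The independent sets of size $m$ are exactly the \emph{solutions} of (C1)--(C5), and there are no larger ones. The driver edge $ab$ joins the vertices $\sw=a$ and $\sw=b$.

A \emph{move} joins two solutions that differ in exactly one variable. Let $\Adj$ be the adjacency matrix of the graph of moves.

\begin{proposition}\label{prop:graph}
Under (C1)--(C4), the solutions with $\pi_\lft=\pi_\rgt=0$ and the moves between them are the following.
\begin{itemize}
\item There is one \emph{base solution} $(j,y)$ for each $0\le j\le D$ and each blank-free register content $y$.
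\item For each nonzero entry $\bra{y'}Q_j\ket{y}$, there is a path with $20$ interior solutions from $(j-1,y)$ to $(j,y')$. It has one move $a\leftrightarrow b$ if the entry is negative, and none otherwise.
\end{itemize}
Imposing (C5) deletes some of these. The only base solutions left with $j=0$ or $j=D$ are $(0,\yin)$ and $(D,\yout)$. The full system has seven further solutions. Four of them form a clique of moves $L=\{x_o,x_z,x_a,x_b\}$, indexed by the value of $\sw$. The remaining moves are
\begin{equation}\label{eq:ends}
x_z\ -\ x'_L\ -\ (0,\yin),\qquad\qquad (D,\yout)\ -\ x'_R\ -\ x_R .
\end{equation}
In particular, every solution has at most four moves.
\end{proposition}

\subsubsection{The Potential}
Put $\kappa=\nu^{-3}$. For $\beta>2$, let $\Theta_\beta$ be the $20\times20$ tridiagonal matrix with diagonal entries $\beta$ and off-diagonal entries $-1$. Put $\zeta(\beta)=(\Theta_\beta^{-1})_{1,1}$ and $\theta(\beta)=(\Theta_\beta^{-1})_{1,20}$. By the Neumann series, both are decreasing and at most $1/(\beta-2)$, with $\zeta\ge1/\beta$ and $\theta\ge\beta^{-20}$. Hence for $d=1,2$ there is a unique $\beta_d$ with
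\begin{equation}\label{eq:beta}
d\,\zeta(\beta_d)+\sqrt d\,\theta(\beta_d)=\kappa,\qquad\text{and}\qquad \nu^3\le\beta_d\le5\nu^3 .
\end{equation}
Let $\mu=\sqrt5+O(\kappa)$ be the larger eigenvalue of $\left(\begin{smallmatrix}1+\kappa&2\\2&-1\end{smallmatrix}\right)$. Define a diagonal matrix $V$ on the solutions by
\[
\begin{array}{c|cccccc}
x&\text{base}&\text{interior, gate }j&x'_L,\,x'_R&x_z,\,x_a,\,x_b&x_o&x_R\\\hline
V(x)&2\kappa&\beta_{d_j}&2/\kappa&\mu&\mu-\kappa&\kappa
\end{array}
\]
Let $K$ be the matrix with diagonal $V$, entry $+1$ on every move $a\leftrightarrow b$, and entry $-1$ on every other move. Put $g=D^{-3}\nu^{-61}$.

\begin{proposition}\label{prop:K}
The matrix $K$ is positive semidefinite and has the following properties.
\begin{description}
\item[(K1)] If $\psi(x_o)=0$ or $\psi(x_R)=0$, then $\ip\psi{K\psi}\ge g\|\psi\|^2$.
\item[(K2)] There is a real vector $\psi^\circ$ with $\psi^\circ(x_o)=\psi^\circ(x_R)=1$, $\|\psi^\circ\|^2=O(D)$ and $\ip{\psi^\circ}{K\psi^\circ}\le e^{-\Omega(\nu)}$. One of its entries is $-1/\sqrt2$.
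\end{description}
\end{proposition}

\subsubsection{Control Pairs and Weights}
A control pair is an edge $pp'$ on two new vertices, in which $p'$ has no other neighbor. We add two banks of $M=N^{14}$ pairs each. In the first bank, $p$ is joined to every core vertex outside $x_o$. In the second, $p$ is joined to the vertex $\bar\clk=\rgt$. This completes $G$, which has $n=N+4M$ vertices. When a solution is regarded as a vertex set of $G$, it is understood to include all the vertices $p'$.

Set
\[
B=\nu^4,\qquad A=n^2B^2/g,\qquad \Lambda=\nu^{c_0},\qquad W=4A\Lambda^3/M,
\]
where $c_0$ is a sufficiently large absolute constant. Note that $D,N,M,n,g$ and $A$ do not depend on $c_0$. The notation $O^*(\cdot)$ hides factors that are polynomial in $\nu$ and independent of $c_0$. Thus $\Lambda^3\le W=O^*(\Lambda^3)$.

The weights and the penalty are
\[
w_v=W^2-\varphi_v\ \ (v\text{ in the core}),\qquad w_p=\Lambda W,\qquad w_{p'}=2\Lambda W,\qquad J_{\ms{penalty}}=\Lambda^4W .
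\]
The nonzero values of $\varphi_v$ are listed below, where $\rho$ is a rule of gate $j$.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
v&\varphi_v&v&\varphi_v\\\hline
\text{any value of }\clk&2\kappa&\bar\clk=\lft&\mu-2/\kappa\\
\pi_\rho=i\ge1&\beta_{d_j}-2\kappa&\sw=o&A-\kappa\\
\pi_\lft=1\text{ or }\pi_\rgt=1&2/\kappa-2\kappa&\bar\clk=\rgt&\kappa-2/\kappa-A
\end{array}
\]
For every solution $x$ this gives
\begin{equation}\label{eq:phi}
\varphi(x):=\sum_{v\in x}\varphi_v=V(x)+A\,\mathbf 1[x=x_o]-A\,\mathbf 1[x=x_R].
\end{equation}
Finally, each $\varphi_v$ is rounded to a multiple of $1/\Lambda$, with error at most $1/\Lambda$. The numbers $\beta_d$ can be computed to this accuracy by bisection. We write the proofs with the unrounded values and indicate where the rounding error is absorbed.

\subsection{The Effective Hamiltonian}
For $s<1$ put
\[
t=\frac{Ws}{1-s},\qquad \Hh(t)=\frac{\ham(s)}{1-s}=\ham_X+s\HXX+\frac tW\ham_P,\qquad s=\frac t{W+t}.
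\]
The computation takes place in the window $1/2\le t\le2$. Outside this window the catalyst does not matter.

\begin{proposition}\label{prop:outside}
If all $|J_{uv}|\le\nu$, then $\Delta_{10}(s)\ge1/W$ whenever $t\le1/2$ or $t\ge2$, and also at $s=1$.
\end{proposition}

Inside the window we need a slightly more general statement. In $\Hh$, allow the transverse field on each core vertex to be $-\gamma_v\sigma^x_v$ with $1\le\gamma_v\le2$. Also allow $\HXX$ to be any real symmetric matrix of norm at most $n^2\nu$. Let $C$ be the submatrix of $\HXX$ indexed by the solutions. Let $\Adj_\gamma$ have entry $\gamma_u\gamma_v$ on each move that replaces $u$ by $v$. Define $\tau=A(t^2-t^{-2})$ and
\begin{equation}\label{eq:Heff}
\Heff(t)=t^2(V+C)-\Adj_\gamma-\operatorname{diag}\Big(\sum_{v\in x}(\gamma_v^2-1)\Big)+\tau\big(\ket{x_o}\bra{x_o}-\ket{x_R}\bra{x_R}\big).
\end{equation}

\begin{proposition}\label{prop:eff}
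For $t\in[1/2,2]$ there are a scalar $E_*$, a number $\epsilon=O^*(1/\Lambda)$ and an isometry $\Iso$ of the form $\ket x\mapsto\ket x_{\ms{core}}\ket{\ms{ctl}_x}$ with the following properties. The isometry is within $\epsilon$ of the map sending each solution to its computational basis state. The operator $\Hs=tW(\Hh-E_*)$ satisfies
\begin{gather}
\Hs\ \ge\ \Iso\Heff\Iso^\dagger+\Lambda(1-\Iso\Iso^\dagger)-\epsilon,\label{eq:lower}\\
|\lambda_i(\Hs)-\lambda_i(\Heff)|\le\epsilon\qquad(i=0,1,2).\label{eq:eig}
\end{gather}
\end{proposition}

We take $c_0$ large enough that $\epsilon\le g/(\nu D)$.

\paragraph{The role of the coupler.}
For the system~\eqref{eq:H} itself, all $\gamma_v=1$. The matrix $C$ has entry $J_{uv}$ on each move that replaces $u$ by $v$, and no other entries. If all $|J_{uv}|\le\nu$, then throughout the window
\begin{equation}\label{eq:B}
\|V+C\|\le B,\qquad\|t^2(V+C)-\Adj\|\le B,\qquad|t^2-1|\le|\tau|/A .
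\end{equation}
For the single coupler $J_{ab}=2$, a move $a\leftrightarrow b$ has entry $2-1=+1$ at $t=1$. Hence $\Heff(1)=K$, and the levels of $L$ and $R$ meet at the energy of the history state. For a stoquastic catalyst the level of $L$ is lower, by at least $3-\sqrt5-o(1)$. The two levels then meet below all the states that connect them.

\section{Discussion}\label{sec:disc}
We have proved a speedup of the kind proposed in~\cite{Choi21}, with the same Hamiltonian and the smallest possible driver graph. The evolution is adiabatic, so no double anti-crossing is needed. The comparison extends from TFQA and the de-signed system to stoquastic catalysts on all driver graphs, and from particular classical solvers to all classical algorithms.

The range of problems covered is the largest possible among search problems with unique, efficiently checkable solutions. An anneal of polynomial duration can be simulated by a quantum circuit. Such a problem therefore reduces to gapped one-coupler annealing if and only if it has a polynomial-time quantum algorithm.

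The scope of the result is limited in three ways.
(1) It concerns the instances constructed here, and does not establish Claim~1 of~\cite{Choi21} for general independent-cliques instances.
(2) The polynomials have very large degree, and the weights and the coupler must be set to inverse-polynomial precision. In terms of the number of qubits, the stoquastic gap is $2^{-n^{\Omega(1)}}$.
(3) Part (II) concerns the path~\eqref{eq:H} with couplings up to $\nu$. These may be much stronger than the one positive coupler, but they are weaker than the vertex weights. Part (II) shows that slow stoquastic annealing fails on this path. It does not exclude repeating many runs that each succeed with small probability, or using other stoquastic protocols.

It would be interesting to obtain the theorem for unweighted graphs or graphs of bounded degree. Another question is whether gapped TFQA can solve factoring under a different encoding.

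\section{Methods}\label{sec:methods}

\subsection{Proof of Proposition~\ref{prop:graph}}
\begin{proof}
Suppose first that all pointers are zero. By (C2), all locks are closed and $\sw=z$, which gives the base solutions. Two of them differ in both a variable and its lock, so no move joins them.

Next suppose $\pi_\rho=i\ge1$. By (C1) and (C2), all locks outside the script are closed. States $i-1$ and $i$ differ in one variable, so by (C3) the script variables are jointly in one of these two states. Fix the content of the other registers. We obtain $20$ solutions, which we label by (pointer, state):
\[
(1,0),\ (1,1),\ (2,1),\ (2,2),\ \dots,\ (10,9),\ (10,10).
\]
The eleven states of a script are distinct. Hence two entries of this list differ in exactly one variable if and only if they are consecutive. Resetting the pointer to $0$ is possible only when all locks are closed, that is, at the two ends of the list. This leads to the two base solutions in the statement. Changing the rule needs two pointers to change. Changing another register needs its lock to change as well. So there are no other moves. The move $a\leftrightarrow b$ occurs only as change 5 of a negative rule.

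Now impose (C5). If $\bar\clk\in\{0,\lft\}$, the content is $\yin$. If $\bar\clk\in\{D,\rgt\}$, then (ii) and (iii) force the answer qubits to satisfy $\Phi$, so the content is $\yout$. When $\pi_\lft=1$, all register locks are closed. The value $\bar\clk=0$ then gives one solution $x'_L$, and $\bar\clk=\lft$ gives the four members of $L$. Similarly, $\pi_\rgt=1$ gives $x'_R$ with $\bar\clk=D$ and $x_R$ with $\bar\clk=\rgt$. A move from one of these seven solutions changes $\sw$, $\bar\clk$ or the nonzero pointer. These are the moves listed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:K}}
\begin{proof}
We write the quadratic form of $K$ as a sum of nonnegative terms. It suffices to treat real $\psi$. Extend $\psi$ by zero to the base and interior solutions deleted by (C5), and put $\psi_j=\sum_y\psi(j,y)\ket y$.

Consider a path of gate $j$ with ends $x,x'$ and sign $\varsigma$. Let $\eta\in\mathbb R^{20}$ list its interior amplitudes, with the signs reversed after the move $a\leftrightarrow b$ if there is one. Write $\Theta,\zeta,\theta$ for the quantities at $\beta=\beta_{d_j}$, and put $\eta^*=\Theta^{-1}(\psi(x)\mathbf e_1+\varsigma\psi(x')\mathbf e_{20})$. The path contributes
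\[
\ip\eta{\Theta\eta}-2\eta_1\psi(x)-2\varsigma\eta_{20}\psi(x')
=\ip{\eta-\eta^*}{\Theta(\eta-\eta^*)}-\zeta\psi(x)^2-\zeta\psi(x')^2-2\varsigma\theta\psi(x)\psi(x').
\]
Summed over the paths of gate $j$, the last three terms give
\[
-d_j\zeta\big(\|\psi_{j-1}\|^2+\|\psi_j\|^2\big)-2\sqrt{d_j}\,\theta\,\ip{\psi_j}{Q_j\psi_{j-1}} .
\]
Assign half of the potential $2\kappa$ of each base solution to each side of it. By Eq.~\eqref{eq:beta},
\begin{equation}\label{eq:sos}
\begin{split}
\ip\psi{K\psi}={}&\sum_{j=1}^D\sqrt{d_j}\,\theta(\beta_{d_j})\|\psi_j-Q_j\psi_{j-1}\|^2
+\sum_{\text{paths}}\ip{\eta-\eta^*}{\Theta(\eta-\eta^*)}\\
&+\frac1\kappa\sum_{(x,x')}\big(\kappa\psi(x)-\psi(x')\big)^2+\ip{\psi_L}{K_L\psi_L}.
\end{split}
\end{equation}
The third sum runs over the four moves in~\eqref{eq:ends}, with $x'\in\{x'_L,x'_R\}$. The vector $\psi_L$ is the restriction of $\psi$ to $L$, and in the order $o,z,a,b$,
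\[
K_L=\mu-\begin{pmatrix}\kappa&1&1&1\\1&\kappa&1&1\\1&1&0&-1\\1&1&-1&0\end{pmatrix}.
\]
The subtracted matrix has eigenvalues $\kappa-1$ and $1$ on the two antisymmetric vectors. On vectors symmetric under $o\leftrightarrow z$ and $a\leftrightarrow b$, it acts as the $2\times2$ matrix that defines $\mu$. So $K_L\ge0$ and $\lambda_1(K_L)\ge1$. Its kernel is spanned by a unit vector $\chi$ with $\chi(x_o)=\chi(x_z)\ge1/2$. In particular, $K\ge0$.

\emph{(K1).} Let $\mathcal E=\ip\psi{K\psi}$. Every term of Eq.~\eqref{eq:sos} is at most $\mathcal E$. Hence consecutive members of the list
\[
|\psi(x_o)|,\ |\psi(x_z)|,\ \|\psi_0\|,\ \dots,\ \|\psi_D\|,\ |\psi(x_R)|
\]
differ by $O(\nu^{30}\sqrt{\mathcal E})$. If either end of the list is zero, all members are $O(D\nu^{30}\sqrt{\mathcal E})$. Also $\|\eta^*\|\le|\psi(x)|+|\psi(x')|$ on every path. So Eq.~\eqref{eq:sos} bounds the squared norm of the remaining amplitudes by $O(\mathcal E)$ plus a constant times the sum of squares of the list. Therefore $\|\psi\|^2=O(D^3\nu^{60})\mathcal E\le\mathcal E/g$.

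\emph{(K2).} Take $\psi_j=Q_j\cdots Q_1\ket{\yin}$ and $\eta=\eta^*$ on every path. The first two sums in Eq.~\eqref{eq:sos} vanish. We check how much of this vector lies on solutions deleted by (C5).

Condition (i) holds on its support, since $Q_1$ is a permutation. Condition (iii) holds too: the check registers are $\bot$ before stage 4, and stage 4 writes the true values into them. Condition (ii) can fail only at $(D,y)$ with $y\ne\yout$ and on the paths ending there. By Eq.~\eqref{eq:amp}, this part has norm $e^{-\Omega(\nu)}$. Remove it, and reset $\psi(D,\yout)$ to $1$. The first two sums are now $e^{-\Omega(\nu)}$.

Complete the vector by $\psi_L=\chi/\chi(x_z)$, $\psi(x'_L)=\psi(x'_R)=\kappa$ and $\psi(x_R)=1$. The last two terms of Eq.~\eqref{eq:sos} vanish, and the squared norm is $O(D)$. The first Hadamard gate of stage 2 produces an entry $-1/\sqrt2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:outside}}
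Put $\alpha=t\Lambda$ and $U=t\Lambda^4$. In $\Hh$, a core vertex has weight $tW-t\varphi_v/W$ and every edge has penalty $U$. A control pair whose vertex $p$ has $q$ occupied core neighbors is governed by
\[
h_q=-\sigma^x_p-\sigma^x_{p'}-\alpha n_p-2\alpha n_{p'}+Un_pn_{p'}+qUn_p .
\]
Let $e_q=\lambda_0(h_q)$ and $\delta_q=e_q-e_0$, so that $0\le\delta_1\le\delta_2\le\cdots$. Let $\Hctl$ be the sum of these operators over all pairs. It preserves the core configuration, and $\Hctl\ge2Me_0$.

\begin{lemma}\label{lem:pair}
For every sufficiently large constant $\alpha_0$ there is a constant $c\in(0,1)$ such that:
\begin{description}
\item[(a)] The gap of $h_q$ is at least $c(1+\alpha)$.
\item[(b)] If $\alpha\le\alpha_0$, then $\delta_1\ge c\min(1,U)$.
\item[(c)] If $\alpha\ge\alpha_0$, the ground state of $h_q$ is within $O(1/\alpha)$ of $\ket{\{p'\}}$. If also $q\ge1$, then
\[
\delta_q=\frac{1+O(\alpha^{-2})}{4\alpha^3}+O(1/U).
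\]
\end{description}
\end{lemma}

\begin{proof}
Let $\alpha\le\alpha_0$. Allow the diagonal entries of the states $\{p\}$ and $\{p,p'\}$ to range over $[-3\alpha_0,+\infty]$, where $+\infty$ means that the state is deleted. By Eq.~\eqref{eq:elim}, the two lowest eigenvalues are continuous on this compact parameter set. Every matrix that occurs is irreducible with nonpositive off-diagonal entries. By the Perron--Frobenius theorem its ground state is simple and positive, and by Eq.~\eqref{eq:vec} it varies continuously. Compactness gives (a) in this range.

Compactness also bounds $\langle n_p\rangle$ from below when the entry of $\{p\}$ lies in $[-\alpha_0,1]$. The derivative of $\lambda_0(h_0+u\,n_p)$ in $u$ is $\langle n_p\rangle$. Integrating it over $0\le u\le\min(1,U)$ gives (b).

Now let $\alpha\ge\alpha_0$. The diagonal part of $h_q$ has its minimum at $\{p'\}$, with gap at least $\alpha$. The off-diagonal part has norm $2$. This gives (a) and the first claim of (c). Deleting the states that pay a penalty changes $e_q$ by $O(1/U)$, by Eq.~\eqref{eq:elim}. After deletion, write the ground energy as $-2\alpha-u$ for $q=0$ and as $-2\alpha-u'$ for $q\ge1$, with $u,u'>0$. The eigenvalue equations are
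\[
2\alpha+u=\frac1u+\frac1{\alpha+u},\qquad 2\alpha+u'=\frac1{u'} .
\]
So $u$ and $u'$ are both $(1+O(\alpha^{-2}))/(2\alpha)$. Subtracting the equations gives $(u-u')(1+1/(uu'))=1/(\alpha+u)$, which proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outside}]
The catalyst and the rounding error together have norm at most $tn^2\nu/W$ in $\Hh$. We distinguish three cases.

\paragraph{Case 1: $U\le N^{-9}$.}
The catalyst, the core weights and the penalties inside the core have total norm $O(UN^2)$. The core is coupled to the controls by $U\sum_pq_pn_p$, where $q_p\le N$ counts the occupied core neighbors of $p$. Let $\bar n$ be the mean of $n_p$ in the ground state of $h_0$. Let $P_p^\perp$ project onto the excited states of $h_0$ on that pair. Since $n_p-\bar n$ has norm at most $1$ and mean zero,
\[
|\ip\psi{(n_p-\bar n)\psi}|\le2\|\psi\|\,\|P_p^\perp\psi\|,\qquad\text{so}\qquad \pm(n_p-\bar n)\le N^{-7}+N^7P_p^\perp .
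\]
Summing over the $2N^{14}$ pairs gives $\pm U\sum_pq_p(n_p-\bar n)\le(2+\sum_pP_p^\perp)/N$.

Let $H'$ consist of the core transverse field, the term $U\bar n\sum_pq_p$, and one $h_0$ for each pair. This is a sum of independent spins and pairs. Its gap is at least $c$, and $H'-\lambda_0(H')\ge c\sum_pP_p^\perp$. Therefore
\[
\pm(\Hh-H')\le O(1/N)\,\big(1+H'-\lambda_0(H')\big),
\]
and $\Hh$ has gap at least $c/2$.

\paragraph{Case 2: $U\ge N^{-9}$ and $tW\le N^3$.}
Here $\alpha\le1$, so $M\delta_1\ge cN^5$ by Lemma~\ref{lem:pair}(b). The catalyst has norm $O(1/N)$, and we set it aside. Split the space according to whether the core configuration is a subset of $x_o$.

On the subsets of $x_o$, no core vertex interacts with any other vertex. This block is a sum of independent spins and copies of $h_0$. It has gap at least $c$ and ground energy at most $2Me_0$. On the complement, every pair in the first bank has $q\ge1$, and the core terms are bounded below by $-O(N^4)$. This block is therefore at least $2Me_0+cN^5-O(N^4)$. The coupling between the blocks has norm at most $N$. Eq.~\eqref{eq:elim} with $h=N^4$ shows that $\Hh$ has gap at least $c/2$.

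\paragraph{Case 3: $tW\ge N^3$, with $t\le1/2$ or $t\ge2$.}
Let $H_0$ be $\Hh$ without the catalyst and the core transverse field. Let $P^\perp$ project onto the core configurations that are not solutions. No single flip joins two solutions, so
\[
\Big|\ip\psi{\textstyle\sum_{v\in\text{core}}\sigma^x_v\,\psi}\Big|\le2N\|\psi\|\,\|P^\perp\psi\|\le\frac{tW}2\|P^\perp\psi\|^2+\frac{2N^2}{tW}\|\psi\|^2 .
\]
Put $H_1=H_0-\frac{tW}2P^\perp$, which is block diagonal in the core configuration. If its ground state lies in the block of a solution, we can use that state as a trial state for $\Hh$. This gives
\begin{equation}\label{eq:crude}
\operatorname{gap}(\Hh)\ge\operatorname{gap}(H_1)-\frac{2N^2}{tW}-\frac{2tn^2\nu}W .
\end{equation}
Measure energies from $-tmW+2Me_0$. A non-solution has fewer than $m$ core vertices or pays a penalty, so its block of $H_1$ is at least $tW/3$. The block of a solution $x$ has gap at least $c(1+\alpha)$. Its ground energy is $t\varphi(x)/W+M(\delta_{q_1}+\delta_{q_2})$, where $q_1\ge1$ exactly when $x\ne x_o$, and $q_2\ge1$ exactly when $x=x_R$.

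Suppose $t\le1/2$. The block of $x_o$ has ground energy at most $2tA/W$. Every other solution has energy at least $M\delta_1-tA/W$. If $\alpha\le\alpha_0$, then $M\delta_1\ge cM$, because $U\ge tW\ge1$. If $\alpha\ge\alpha_0$, then $1/U\le\alpha^{-4}$, and
\[
M\delta_1\ge\frac M{8\alpha^3}=\frac A{2Wt^3}\ge\frac{2A}{tW}.
\]
In both cases $\operatorname{gap}(H_1)\ge\min\{c,A/(tW)\}$. The error terms in Eq.~\eqref{eq:crude} total at most half of this. So $\operatorname{gap}(\Hh)\ge A/W$.

Suppose $t\ge2$. The block of $x_R$ has ground energy at most
\[
\frac{t(\kappa-A)}W+\frac{4A}{Wt^3}+O\Big(\frac MU\Big)\le-\frac{tA}{2W}.
\]
All other blocks are nonnegative, and $c\alpha\ge tA/W$. So Eq.~\eqref{eq:crude} gives $\operatorname{gap}(\Hh)\ge tA/(4W)$.

In every case, multiplying by $1-s=W/(W+t)$ gives $\Delta_{10}\ge1/W$. The bound extends to $s=1$ by continuity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eff}}
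\begin{proof}
Let $\ket{\ms{ctl}_x}$ be the positive ground state of $\Hctl$ given the core configuration $x$. By Lemma~\ref{lem:pair}(c), it is within $O^*(1/\Lambda)$ of the state in which exactly the vertices $p'$ are occupied. The same lemma gives $tWM\delta_q=At^{-2}+O^*(1/\Lambda)$ for $q\ge1$. Rounding changes $\Hs$ by $O^*(1/\Lambda)$ in norm, so we may ignore it. Put
\[
E_*=-tmW+2Me_0+\frac A{Wt^3}-\frac m{tW},\qquad \Gamma=\sum_{v\in\text{core}}\gamma_v\sigma_v^-,
\]
where $\sigma_v^-$ removes the vertex $v$. The core transverse field is $-\Gamma-\Gamma^\dagger$.

Two solutions share $m-1$ core vertices exactly when a move joins them. So the compression of $\Gamma^\dagger\Gamma$ to the solutions is $\Adj_\gamma+\operatorname{diag}(\sum_{v\in x}\gamma_v^2)$. Combining this with Eq.~\eqref{eq:phi} and $tWs=t^2+O(1/W)$, we obtain
\begin{equation}\label{eq:compress}
\Iso^\dagger(\Hs-\Gamma^\dagger\Gamma)\Iso=\Heff+O^*(1/\Lambda).
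\end{equation}

\paragraph{Lower bound.}
Write a unit vector as $\psi_1+\psi_2+\psi_3$. The three parts have core configurations that are, respectively, solutions, smaller independent sets, and non-independent sets. Then
\[
\ip{\psi_2+\psi_3}{\Hs(\psi_2+\psi_3)}\ge(tW)^2\|\psi_2\|^2+\tfrac12tWU\|\psi_3\|^2-O^*(W)\|\psi_2+\psi_3\|^2 .
\]
There are three cross terms with $\psi_1$. By Eq.~\eqref{eq:elim},
\begin{align*}
2tW|\ip{\psi_2}{\Gamma\psi_1}|&\le(1-1/\Lambda)(tW)^2\|\psi_2\|^2+\|\Gamma\psi_1\|^2+O^*(1/\Lambda),\\
2tW|\ip{\psi_3}{\Gamma^\dagger\psi_1}|&\le\tfrac14tWU\|\psi_3\|^2+O^*(1/\Lambda),\\
2tWs|\ip{\psi_2+\psi_3}{\HXX\psi_1}|&\le\Lambda\|\psi_2+\psi_3\|^2+O^*(1/\Lambda).
\end{align*}
The second line uses $W/U=O^*(1/\Lambda)$. Since $W\ge\Lambda^3$, it follows that
\[
\ip\psi{\Hs\psi}\ge\ip{\psi_1}{(\Hs-\Gamma^\dagger\Gamma)\psi_1}+\Lambda\|\psi_2+\psi_3\|^2-O^*(1/\Lambda).
\]
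On the space of vectors $\psi_1$, the compression of $\Hs-\Gamma^\dagger\Gamma$ is the sum of two operators. One has norm $O^*(1)$. The other is $tW$ times the excitation energy of the controls. It vanishes on the range of $\Iso$ and is at least $ctW$ on the orthogonal complement. One more use of Eq.~\eqref{eq:elim}, with $h=\Lambda$, together with Eq.~\eqref{eq:compress} proves Eq.~\eqref{eq:lower}. As $\|\Heff\|=O^*(1)$, this also gives the lower bounds in Eq.~\eqref{eq:eig}.

\paragraph{Upper bound.}
For a unit vector $\xi$ on the solutions, put $\psi_1=\Iso\xi$ and $\psi_2=\Gamma\psi_1/(tW)$. Then $\|\psi_2\|=O^*(1/W)$. Removing a core vertex can only lower $\Hctl$ as an operator on the controls. So for every $v$,
\[
\ip{\sigma_v^-\psi_1}{(\Hctl-2Me_0)\sigma_v^-\psi_1}\le\ip{\psi_1}{(\Hctl-2Me_0)\psi_1}=O^*(1/W).
\]
Since $\Hctl-2Me_0\ge0$, the triangle inequality gives $\ip{\psi_2}{(\Hctl-2Me_0)\psi_2}=O^*(W^{-3})$. Every core configuration in $\psi_2$ is an independent set of size $m-1$. Hence
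\[
\ip{\psi_2}{\Hs\psi_2}=\|\Gamma\psi_1\|^2+O^*(1/W),\qquad
\ip{\psi_2}{\Hs\psi_1}=-\|\Gamma\psi_1\|^2+O^*(1/W).
\]
By Eq.~\eqref{eq:compress}, the Rayleigh quotient of $\psi_1+\psi_2$ is $\ip\xi{\Heff\xi}+O^*(1/\Lambda)$. The map $\xi\mapsto\psi_1+\psi_2$ is linear and injective. The min-max principle gives the upper bounds in Eq.~\eqref{eq:eig}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the following variant of the adiabatic theorem. Its proof is the usual integration by parts; compare~\cite{JRS}.

\begin{lemma}\label{lem:ad}
On an interval of $s$, let $P(s)$ project onto the $r$ lowest levels of $\ham(s)$, and suppose these are separated from the rest by at least $\Delta=1/\poly$. Let $\Pi$ be a fixed orthogonal projector with $\|[\ham,\Pi]P\|\le\omega$ on the interval. Then $\|(1-P)\Pi P\|\le\omega/\Delta$. In an anneal of duration $T$, the expectation of $P\Pi P$ changes over the interval by at most $\poly\cdot(1/T+(1+T)\omega)$.
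\end{lemma}

\begin{proof}
The norms of $\ham$ and its first two derivatives are $\poly$. By the resolvent formula, the same holds for $P$. Write $P^\perp=1-P$. For $Z=P^\perp ZP$, the equation $[\ham,Y]=Z$ has a unique solution of the form $Y=P^\perp YP$, namely
\[
Y=\int_0^\infty e^{-u\ham}Ze^{u\ham}\,du,\qquad\text{with}\qquad\|Y\|\le\|Z\|/\Delta .
\]
Differentiating the two equations for $Y$ gives $\|\dot Y\|\le\poly\cdot(\|Z\|+\|\dot Z\|)$. Since $[\ham,P^\perp\Pi P]=P^\perp[\ham,\Pi]P$, the first claim follows.

Put $\mathcal O=P\Pi P$. Then $\|[\ham,\mathcal O]\|\le\omega$ and $P^\perp\dot{\mathcal O}P^\perp=0$. Since $P\dot PP=0$, we also have $\|P\dot{\mathcal O}P\|\le2\|\dot P\|\omega/\Delta$. The two off-diagonal blocks of $\dot{\mathcal O}$ sum to $i[\ham,Y]$ for a Hermitian $Y$ with $\|Y\|,\|\dot Y\|\le\poly$. Thus
\[
\frac d{ds}\langle\mathcal O-Y/T\rangle=iT\langle[\ham,\mathcal O]\rangle+\langle P\dot{\mathcal O}P\rangle-\langle\dot Y\rangle/T .
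\]
Integrating proves the second claim.
\end{proof}

With $r=1$ and $\Pi=1$, the lemma says that the ground-state population changes by at most $\poly/T$ on any interval where $\Delta_{10}\ge1/\poly$.

\paragraph{The optimum and the local minima.}
Each $p'$ is heavier than its only neighbor $p$. So an MWIS contains every $p'$ and no $p$. Since $W^2>2\sum_v|\varphi_v|$, its core part is a solution that minimizes $\varphi$. By Eq.~\eqref{eq:phi}, this solution is $x_R$, whose answer qubits hold $y^*$. Every solution is a maximal independent set of $G$. The members of $L$ differ only in the switch, so $G|_L$ is the clique $\{o,z,a,b\}$ together with isolated vertices.

\begin{proof}[Proof of (I)]
Let $t\in[1/2,2]$. If $|\tau|\ge3B$, then Eq.~\eqref{eq:B} shows that $\Heff$ has gap at least $|\tau|-2B\ge B$. Otherwise $\Heff$ is within $3B^2/A\le g/8$ of
\[
K_\tau=K+\tau\big(\ket{x_o}\bra{x_o}-\ket{x_R}\bra{x_R}\big).
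\]
For $\tau\ge0$, (K1) gives $K_\tau\ge g$ on the hyperplane $\psi(x_R)=0$. For $\tau\le0$, the same holds on the hyperplane $\psi(x_o)=0$. So $\lambda_1(K_\tau)\ge g$. The term containing $\tau$ has expectation zero in $\psi^\circ$, so $\lambda_0(K_\tau)\le e^{-\Omega(\nu)}$ by (K2).

Thus $\Heff$ has gap at least $g/2$ throughout the window. By Eq.~\eqref{eq:eig}, $\Hs$ has gap at least $g/3$, and so $\Delta_{10}\ge g/(7W)$. Proposition~\ref{prop:outside} covers all other $s$. Lemma~\ref{lem:ad} gives the success probability.

At $t=1$ we have $\Heff=K\ge0$ and $\lambda_1(K)\ge g$. So $\psi^\circ/\|\psi^\circ\|$ is within $e^{-\Omega(\nu)}$ of a ground state of $K$. By Proposition~\ref{prop:eff} and Eq.~\eqref{eq:vec}, the ground state of $\Hs$ is, up to sign, within $O(\sqrt{\epsilon/g})=O(1/\sqrt{\nu D})$ of that state. By (K2), $\psi^\circ/\|\psi^\circ\|$ has a positive and a negative entry, both of size $\Omega(1/\sqrt D)$. Hence the ground state of $\Hs$ has entries of both signs.
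\end{proof}

\begin{proof}[Proof of (II)]
We locate the anti-crossing, show that the two lowest states decay exponentially between $L$ and $R$, and then deduce the two bounds.

\paragraph{Step 1: a block-diagonal comparison.}
Every move now has an entry in $[-1-4\nu,-1]$ in $\Heff$. Call the interior solutions and $x'_L,x'_R$ \emph{high}. Their diagonal entries are at least $\nu^3/4$. Every move outside $L$ has a high endpoint.

Let $H_L$ be the block of $\Heff$ on $L$. Put $E_L=\lambda_0(H_L)$ and $E_R=-\tau$. Define $H^\flat$ to be $H_L$ on $L$, $E_R$ on $x_R$, $0$ on the base solutions, and $\nu^3/16$ on the high solutions. The off-diagonal part of $\Heff$ has norm $O(\nu)$. So Eq.~\eqref{eq:elim} with $h=\nu^3/8$ gives
\begin{equation}\label{eq:flat}
\Heff\ge H^\flat-O(1/\nu).
\end{equation}
The compressions of the two matrices to the solutions that are not high differ by $O(\kappa)$. Together with Eq.~\eqref{eq:eig}, this shows that the three lowest eigenvalues of $\Hs$ and $H^\flat$ agree to $O(1/\nu)$.

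The gap of $H_L$ is at least $2$. To see this, let $\phi$ be its positive unit ground state, so that $\phi_x\phi_y\le1/2$ for $x\ne y$. For a real vector $(u_x\phi_x)_x$ orthogonal to $\phi$, the quadratic form of $H_L-E_L$ equals
\[
\sum_{x<y}|(H_L)_{xy}|\,\phi_x\phi_y(u_x-u_y)^2\ \ge\ 2\sum_{x<y}\phi_x^2\phi_y^2(u_x-u_y)^2=2\sum_xu_x^2\phi_x^2 .
\]

\paragraph{Step 2: the anti-crossing.}
Since $d\tau/dt\ge2A>4B$, the matrix $H_L+\tau$ is strictly increasing in $t$. Hence so is $E_L-E_R$. By Eq.~\eqref{eq:B}, this difference is below $-1$ at $t=1/2$ and above $1$ at $t=2$. Define $t_\pm$ by $E_L-E_R=\pm1/5$, and let $s_\pm$ be the corresponding values of $s$.

We claim that $E_L\le-1/2$ on $[1/2,t_+]$. If $\tau\le-3B$, then $E_L\le B+\tau\le-2B$. Otherwise $|\tau|\le3B$, because $\tau\le1/5-E_L$, and $E_L\ge-B$ when $\tau\ge0$. So $t^2=1+o(1)$ by Eq.~\eqref{eq:B}. The uniform vector on $L$ then gives
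\[
E_L\le t^2\mu-3+\frac\tau4\le-0.7+\frac14\Big(\frac15-E_L\Big).
\]
Thus $E_L\le-0.52$, which proves the claim.

Since $E_R$ is decreasing, $E_R\le-0.7$ on $[t_+,2]$. It follows that $H^\flat$ has gap at least $1/5$ on $[1/2,t_-]$ and on $[t_+,2]$. Its ground state lies on $L$ in the first interval and on $R$ in the second. On $[t_-,t_+]$, its two lowest levels are $E_L$ and $E_R$. Both are at most $-0.3$, and both lie at least $0.3$ below the third level.

By Step 1 and Proposition~\ref{prop:outside}, $\Delta_{10}\ge1/\poly$ outside $(s_-,s_+)$. On $[s_-,s_+]$,
\[
\lambda_1(\Hs)\le-1/4,\qquad\lambda_2(\Hs)-\lambda_1(\Hs)\ge1/4 .
\]
Now apply Eq.~\eqref{eq:vec} to $\Hs$ and $\Iso H^\flat\Iso^\dagger+\Lambda(1-\Iso\Iso^\dagger)$. Taking $r=2$ on the interval and $r=1$ at its ends gives the stated weights on $L$ and $R$.

\paragraph{Step 3: exponential decay.}
We use a weighted estimate in the manner of Agmon~\cite{Agmon}. For any vertex set $x$, let $f(x)$ be the number of its vertices that assign the value $1$ to a counter qubit. Then $0\le f\le k$, with $f=0$ on $L$ and $f=k$ on $R$. Put $\bar f=\min(f,k-f)$ and $F=\sinh(\kappa\bar f)$. Define
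\[
\Hs'_{xy}=\Hs_{xy}\cosh\big(\kappa(\bar f(x)-\bar f(y))\big).
\]
Fix $t\in[t_-,t_+]$. Let $\Psi$ be a real unit eigenvector of $\Hs$ with eigenvalue $\lambda\le-1/4$. The eigenvalue equation gives $\sum_{x,y}(\Hs-\lambda)_{xy}\Psi_x\Psi_y(F_x^2+F_y^2)=0$. Combine this with the identity
\[
\sinh^2u+\sinh^2u'-2\cosh(u-u')\sinh u\sinh u'=\sinh^2(u-u').
\]
The result is
\begin{equation}\label{eq:agmon}
\ip{F\Psi}{(\Hs'-\lambda)F\Psi}=-\frac12\sum_{x\ne y}\Hs_{xy}\sinh^2\big(\kappa(\bar f(x)-\bar f(y))\big)\Psi_x\Psi_y\le\poly .
\end{equation}
The last bound holds because $\Hs$ changes $f$ by at most $2$ and has polynomially bounded absolute row sums.

Since $k$ is even, flipping a counted vertex changes $\bar f$ by exactly $1$. So $\Hs'$ has the form allowed in Proposition~\ref{prop:eff}. It has $\gamma_v=\cosh\kappa$ on the $k$ counted vertices, and its catalyst entries are at most doubled. In its effective Hamiltonian, the diagonal is lowered by at most $k\sinh^2\kappa=O(1/\nu)$. The off-diagonal entries are at most doubled and still lie on moves.

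The vector $\Iso^\dagger F\Psi$ vanishes on $L\cup R$. So Eq.~\eqref{eq:lower} and the argument for Eq.~\eqref{eq:flat} give $\ip{F\Psi}{\Hs'F\Psi}\ge-O(1/\nu)\|F\Psi\|^2$. With Eq.~\eqref{eq:agmon} and $\lambda\le-1/4$, this yields $\|F\Psi\|\le\poly$.

Since $\kappa k/2=\nu^2$, the part of $\Psi$ with $|f-k/2|\le2$ has norm at most $\poly\cdot e^{-\nu^2}$. Let $\Pi$ project onto $f\le k/2$. The commutator $[\ham,\Pi]$ annihilates every basis state with $|f-k/2|>2$. Hence the projector $P$ onto the two lowest levels satisfies
\begin{equation}\label{eq:omega}
\|[\ham,\Pi]P\|\le\omega:=\poly\cdot e^{-\nu^2}\qquad\text{on }[s_-,s_+].
\end{equation}

\paragraph{Step 4: the gap.}
By the Perron--Frobenius theorem, the ground state $\Psi_0$ is simple for $s<1$, and hence continuous in $s$. By Step 2, $\langle\Pi\rangle$ in this state is $1-O(1/\nu)$ at $s_-$ and $O(1/\nu)$ at $s_+$. At some intermediate point it equals $1/2$. There, the component of $\Pi\Psi_0$ orthogonal to $\Psi_0$ has norm $1/2$. Therefore
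\[
\tfrac12\Delta_{10}\le\|(\ham-\lambda_0(\ham))\Pi\Psi_0\|=\|[\ham,\Pi]\Psi_0\|\le\omega,
\]
and $\Delta_{10}\le2^{-\nu}$.

\paragraph{Step 5: the success probability.}
Let $P_0$ project onto $\Psi_0$. At $s_\pm$ we have $\Delta_{10}\ge1/\poly$, so $\|(1-P_0)\Pi\Psi_0\|\le\poly\cdot\omega$. The square of this norm is $\langle\Pi\rangle(1-\langle\Pi\rangle)$. Hence $\Pi\Psi_0$ is within $\poly\cdot\omega$ of $\Psi_0$ at $s_-$, and of $0$ at $s_+$. Since $0\le P\Pi P\le1$, it follows that
\[
P\Pi P\ge P_0-\poly\cdot\omega\quad\text{at }s_-,\qquad
P\Pi P\le1-P_0+\poly\cdot\omega\quad\text{at }s_+ .
\]
Now follow the annealed state, applying Lemma~\ref{lem:ad} on each of the three intervals. Each of the following statements holds up to an error $\poly\cdot(1/T+(1+T)\omega)$. At $s_-$ we have $\langle P_0\rangle=1$, and therefore $\langle P\Pi P\rangle=1$. By Eq.~\eqref{eq:omega}, the latter still holds at $s_+$. So $\langle P_0\rangle=0$ at $s_+$, and this persists until $s=1$. For $T\le2^\nu$, the total error is at most $\poly/T+2^{-\nu}$.
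\end{proof}

\subsection{Proof of Corollary~\ref{cor:factor}}
\begin{proof}
Write the prime factorization of an integer as a sorted list in a fixed format. This string is unique, and it can be verified in deterministic polynomial time~\cite{AKS}. Introduce one variable for each wire of the verifying circuit. This gives a 3-CNF formula $\Phi$ with exactly one satisfying assignment.

Shor's algorithm~\cite{Shor}, followed by evaluation of the verifier, finds this assignment with high probability in polynomial time. Toffoli and Hadamard gates simulate any polynomial-size quantum circuit with polynomial overhead and small error~\cite{Shi,Aharonov}. This gives $\mathcal Q$. Apply Theorem~\ref{thm:main} with the least admissible $\nu$.

The algorithm of Table~\ref{tab:alg} tries the edge $ab$, so it succeeds by (I). The MWIS contains the factorization, so any classical algorithm that finds it also factors the integer.
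\end{proof}

\end{document}
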